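\documentclass[twocolumn,10pt,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\du}{\mathrm d}
\newcommand{\loss}{\mathcal W}
\newcommand{\eV}{\,\mathrm{eV}}

\begin{document}

\title{Stronger constraints on light dark matter from nanowire counts and calorimeter noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Metallic screening suppresses the dark matter signals sought with superconducting nanowires. We show that published data constrain two signals that avoid it. First, we derive two-sided bounds on dark photon absorption in a patterned thin film. Under stated assumptions on the device, the QROCODILE counts then give a kinetic mixing $\kappa<(2\text{--}7)\times10^{-10}$ for masses of 0.11--0.12 and 0.18--0.7~eV. Averaged over narrow interference fringes, this is 6--55 times stronger than the existing limit. Second, we show that the baseline noise of a sapphire calorimeter bounds scatterings far below its threshold. For a light dark photon mediator, this improves the best direct limits on halo dark matter--electron scattering by factors of 4--40 at masses of 30--100~keV.
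\end{abstract}

\maketitle

\section{Introduction}

Dark matter (DM) lighter than an MeV carries about an eV of kinetic energy or less, which puts it beyond the reach of most detectors. Superconductors offer the low thresholds needed to look for it~\cite{super}. Hochberg \textit{et al.}~\cite{source} used a superconducting nanowire single-photon detector (SNSPD) with a 0.73~eV threshold to constrain both the scattering of sub-MeV DM on electrons and the absorption of sub-eV dark photons. The QROCODILE experiment has since lowered the threshold to 0.11~eV~\cite{qroc}. Transmon measurements give the leading limits on scattering below about 30~keV~\cite{qubit}, and the LAMPOST haloscope leads for absorption at 0.7--0.8~eV~\cite{lampost}. To our knowledge, these are the strongest terrestrial searches for halo DM in the mass ranges considered here.

The limits of Refs.~\cite{source,qroc,qubit} are built on the loss function $\loss=\Im(-1/\epsilon)$ of a metal~\cite{elf}, which screening reduces to about $10^{-3}$ at 0.1~eV. Lasenby and Prabhu showed how a thin layer changes the scattering rate~\cite{lasenby}. Their electrostatic method does not apply to absorption. Ref.~\cite{source} anticipated an enhancement there but left its calculation open, and Refs.~\cite{qroc,qubit} also use the bulk absorption rate.

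In this work we strengthen both kinds of constraint without new data. For absorption, we solve the thin-layer problem. That interfaces and resistive sheets convert wave-like DM is known from work on dish antennas and haloscopes~\cite{halo}. What we add is a bound for wires of arbitrary width on a layered substrate, control of the echoes from the surroundings, and the resulting limit.

For scattering, we use the excitation of optical phonons in polar crystals, proposed in Ref.~\cite{polar} for future single-phonon detectors. We show that such a detector is not needed to improve on current limits, because unresolved events add shot noise to an existing calorimeter. The closest earlier idea is the use of mean deposited power by Das, Kurinsky and Leane~\cite{das}. Sub-threshold shot noise has been studied as a background~\cite{tess} and as a complication in threshold analyses~\cite{li}.

We set $c=\hbar=1$ and use Heaviside--Lorentz units. All numbers were evaluated by hand from the formulas given.

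\section{Experimental setup}

\textit{Nanowire.} The QROCODILE sensor~\cite{qroc} is a WSi meander of thickness $d=2$~nm and width $1\,\mu$m. It fills 25\% of a $600\,\mu$m square, so the wire area is $A=9\times10^{-4}\,\mathrm{cm}^2$. It lies between SiO$_2$ layers on a Si chip, and its internal efficiency saturates at wavelengths of 5 and $11\,\mu$m. It recorded 15 counts in 415.15 hours. Without background subtraction, the mean number of signal events is below 23.1 at 95\% confidence level (C.L.).

We do not have measured values for the oxide thicknesses or the infrared impedance of the film. We take the upper oxide to be optically thin and allow the lower one any thickness $t\le300$~nm. We treat the oxide as lossless, with permittivity $1\le\epsilon_1\le2.1$ at 0.18--0.7~eV and $\epsilon_1\simeq4$ near threshold. We omit its absorption band, 0.12--0.18~eV. The index of Si is $n=3.42$.

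The film enters through its sheet impedance in units of $377\,\Omega$,
\begin{equation}
 r=\frac{i}{\omega d\,(\epsilon-1)} .
\end{equation}
We use two benchmarks. The \textit{Drude} film has the parameters of Ref.~\cite{qroc}, $\omega_p=10.8\eV$ and width $\gamma=0.7\eV$, so that $r=(\gamma-i\omega)/(1.18\eV)$. The \textit{resistive} film has a sheet resistance of $2\,\mathrm{k}\Omega$, or $r=5.31$, which allows for much stronger disorder.\footnote{As a check, the $12.2\,\mu$A bias cannot exceed the depairing current $0.74\,w\Delta^{3/2}/(eR\sqrt{D})$ of a wire of width $w$ and sheet resistance $R$~\cite{depair}. With $\Delta=1.76\,T_c$, the measured $T_c=1.73$~K, and a typical diffusion constant $D=0.5\,\mathrm{cm^2/s}$, this requires $R\lesssim1.4\,\mathrm{k}\Omega$ at zero frequency.}

\textit{Calorimeter.} Strauss \textit{et al.}~\cite{strauss} operated a sapphire cube of volume $V=0.125\,\mathrm{cm}^3$ above ground, with a 19.7~eV threshold. Its pulses have a rise time of 0.30~ms and decay times of $\tau=3.64$~ms and 28.17~ms. A template fit gives a baseline resolution $\sigma_E=(6.42\pm0.92)\eV$, so $\sigma_E<7.93\eV$ at 95\% C.L. Their optimal filter does better, but its weights depend on the noise spectrum, whereas those of the fit follow from the pulse shape.

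We take the fit to be the least-squares amplitude at fixed onset. We also assume that energy deposited as an optical phonon gives the same mean pulse per unit energy as the X-ray calibration. In both cases the sensor sees the acoustic phonons at the end of a decay cascade.

\section{DM interaction rate}

\textit{Absorption.} A dark photon of mass $m_\chi$ and kinetic mixing $\kappa$ acts on charges as a nearly uniform electric field of frequency $m_\chi$. In bulk, the field is reduced by a factor $\epsilon$. A field along a long wire builds up no surface charge, however, and can only be screened over a skin depth. This is at least $1/\omega_p\simeq18$~nm, much more than $d$.

In Appendix~\ref{app:geo} we show that this polarization is absorbed at the rate
\begin{equation}
 \Gamma_\parallel=\frac{\kappa^2\rho_\chi A}{3m_\chi}\,|\psi_0|^2\,g ,
 \label{eq:abs}
\end{equation}
where $\rho_\chi$ is the DM density, $\psi_0$ is the relative field strength at the surface of the bare substrate, and $g$ describes the film. For a semi-infinite substrate,
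\begin{equation}
 |\psi_0|\ge\frac1n ,\qquad
 \frac{\Re r}{(|r|+\zeta)^2}\le g\le\frac1{\Re r} ,
 \label{eq:bounds}
\end{equation}
with
\begin{equation}
 \zeta^2=\frac1{n^2-1}+\frac{\tan^2\bigl(m_\chi t\sqrt{\epsilon_1-1}\bigr)}{\epsilon_1-1} .
 \label{eq:zeta}
\end{equation}
These bounds hold for any wire width and pitch and include all diffraction orders. They require $1\le\epsilon_1\le n^2$, $m_\chi t\sqrt{\epsilon_1-1}<\pi/2$ and $m_\chi t\sqrt{\epsilon_1}<\pi$, all of which hold here. The other two polarizations can only add events, and we drop them.

\textit{Scattering.} We consider a light mediator coupled to electric charge, such as a dark photon, and use the standard reference cross section $\bar\sigma_e$~\cite{source}. The event rate per unit volume is
\begin{equation}
 \frac{\du\mathcal R}{\du\omega}
 =\frac{\rho_\chi\bar\sigma_e(\alpha m_e)^4}{8\pi^2\alpha\, m_\chi\mu_{e\chi}^2}\,
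 \loss(\omega)K(\omega),
 \label{eq:rate}
\end{equation}
where $\mu_{e\chi}$ is the reduced mass and $K$ is a kinematic factor that decreases with $\omega$. In sapphire, $\loss$ is concentrated in longitudinal optical phonons near 0.11 and 0.06~eV.

A single such phonon is invisible in the calorimeter, but random arrivals make the baseline fluctuate. In Appendix~\ref{app:rate} we show that
\begin{equation}
 \int\du\omega\,\omega^2\frac{\du\mathcal R}{\du\omega}
 \le\frac{\sigma_E^2}{V\tau}
 <1.38\times10^5\,\frac{\mathrm{eV}^2}{\mathrm{cm^3\,s}} .
 \label{eq:noise}
\end{equation}
This inequality involves no threshold, and it allows all of the observed noise to come from DM.

\section{Results}

We adopt the halo of Ref.~\cite{qroc}: $\rho_\chi=0.4\,\mathrm{GeV/cm^3}$ and a truncated Maxwellian with $v_0=230$, $v_{\rm E}=240$ and $v_{\rm esc}=600$~km/s. The dark photon polarization is averaged isotropically. We recompute the earlier limits from their published inputs with this halo, rather than reading them from figures.

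\textit{Absorption.} Equations~\eqref{eq:abs} and \eqref{eq:bounds} predict at least $4.6\times10^{20}\kappa^2g\,(\mathrm{eV}/m_\chi)$ counts. Hence
\begin{equation}
 \kappa<2.24\times10^{-10}\,\frac{|r|+\zeta}{\sqrt{\Re r}}\,\sqrt{\frac{m_\chi}{\mathrm{eV}}} .
 \label{eq:kappa}
\end{equation}
The bulk rate used in Ref.~\cite{qroc} is $\kappa^2\rho_\chi Ad\,\loss$. With the broadened Lindhard function, $\loss\simeq2\gamma\omega/\omega_p^2=0.012\,\omega/\mathrm{eV}$, it gives $\kappa<3.4\times10^{-9}\sqrt{\mathrm{eV}/m_\chi}$. Table~\ref{tab:abs} compares the two. Taking the weaker film benchmark at each mass, the limit on $\kappa$ improves by a factor of 6--55, which is a factor of about 40--3000 in rate.

\begin{table}[t]
\caption{Upper limits on $\kappa$ at 95\% C.L., in units of $10^{-10}$. We evaluate $\zeta$ at its largest value, $t=300$~nm. The last column is the resistive limit at the bottom of the deepest fringe allowed by Eq.~\eqref{eq:floor}.}
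\label{tab:abs}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$m_\chi$ (eV)&$\zeta$&Previous&Drude&Resistive&Deepest fringe\\\hline
0.113&0.35&102&0.93&1.85&41\\
0.2&0.44&77&1.4&2.5&32\\
0.3&0.58&63&2.0&3.1&27\\
0.5&1.02&49&3.6&4.4&24\\
0.7&1.97&41&6.9&5.9&26
\end{tabular}
\end{ruledtabular}
\end{table}

A real chip has a back surface and a housing, which emit and reflect light. They modulate the rate with fringes of unknown phase, spaced by about 0.7~meV in $m_\chi$ for a 0.5~mm chip. We prove in Appendix~\ref{app:geo} that passive planar surroundings cannot lower the geometric mean of the rate over these phases. Equation~\eqref{eq:kappa} therefore holds as a geometric mean over fringes, although it can fail at individual masses. For echoes from the back of a 0.5~mm chip, and to leading order in $1/r$, we also bound the depth of the fringes. Even the deepest leaves a limit stronger than the previous one.

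\textit{Scattering.} Table~\ref{tab:scat} gives the limits from Eqs.~\eqref{eq:rate} and \eqref{eq:noise}. The improvement is largest near 35~keV, where only the fastest halo particles can trigger the nanowire.

\begin{table}[t]
\caption{Upper limits on $\bar\sigma_e$ in $\mathrm{cm}^2$ at 95\% C.L. for a light dark photon mediator. The previous limit is that of QROCODILE, except at 30~keV. There it is the bulk-response transmon limit with the most favorable trapping rate of Ref.~\cite{qubit}, 10~Hz.}
\label{tab:scat}
\begin{ruledtabular}
\begin{tabular}{cccc}
$m_\chi$ (keV)&Previous&This work&Ratio\\\hline
30&$3.8\times10^{-24}$&$2.3\times10^{-25}$&17\\
35&$2.5\times10^{-24}$&$6.5\times10^{-26}$&38\\
50&$1.1\times10^{-25}$&$9.4\times10^{-27}$&11\\
100&$1.3\times10^{-26}$&$3.2\times10^{-27}$&4
\end{tabular}
\end{ruledtabular}
\end{table}

Both columns assume that the halo reaches a surface laboratory unmodified. Our limits lie well below $10^{-23}\,\mathrm{cm}^2$, where Ref.~\cite{qubit}, following Ref.~\cite{emken}, places the onset of atmospheric shielding. Scattering in the air and ground can reshape the velocity distribution at smaller cross sections, and we have not solved that transport problem.

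The comparison with QROCODILE can, however, be made without knowing the distribution. Put the nanowire threshold at its $11\,\mu$m calibration energy, 0.1127~eV. For any speed distribution with kinetic energies below $E_{\max}$,
\begin{equation}
 \frac{\bar\sigma_e^{\rm nanowire}}{\bar\sigma_e^{\rm noise}}
 \ge\frac{0.046\eV^2}{E_{\max}^2-(0.112\eV)^2} .
 \label{eq:indep}
\end{equation}
The noise limit is therefore the stronger one whenever $E_{\max}<0.24\eV$.

\section{Discussion}

We have strengthened both the absorption and the scattering constraints of Ref.~\cite{source} and its successors, in the mass ranges listed above. The absorption limit rests on our assumed film and oxide parameters, and measured values can be inserted directly in Eq.~\eqref{eq:kappa}. The scattering limit rests on the linear response of the calorimeter. It requires a mediator that couples to charge, so it covers fewer models than the nanowire limits do.

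Like the earlier limits, ours concern DM arriving from the halo. Stellar emission of dark photons~\cite{stellar} and solar reflection of DM~\cite{damic} probe smaller couplings under additional assumptions, and we do not surpass those bounds.

The results also bear on detector design. Absorption in a nanowire is set by its area and sheet impedance. A bare Si substrate costs a factor $n^2\simeq12$ in $|\psi_0|^2$, which a thin membrane would recover. For the noise method the figure of merit is $\sigma_E^2/(V\tau)$, which can favor large, slow polar crystals even when their thresholds are high. Archived noise spectra of such detectors could improve Table~\ref{tab:scat} further.

\appendix

\section{DM interaction rate}
\label{app:rate}

\subsection{Loss function formalism}

A DM particle of speed $v$ scatters at the rate~\cite{elf}
\begin{equation}
 \Gamma=\int\frac{\du^3\bm q}{(2\pi)^3}\,
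 \frac{\pi\bar\sigma_e(\alpha m_e)^4}{\mu_{e\chi}^2q^4}\,
 \frac{2q^2}{e^2}\,\loss(\omega),
\end{equation}
with $\omega=\bm q\cdot\bm v-q^2/2m_\chi$. For a mediator coupled to charge, $\loss$ includes the lattice response. The momenta, $q\lesssim300\eV$, lie well inside the Brillouin zone, so the optical loss function applies.

Write $\du^3\bm q=2\pi q\,\du q\,\du\omega/v$ and $q=\sqrt{2m_\chi\omega}\,e^\theta$. The kinematic condition becomes $v\ge v_\omega\cosh\theta$, with $v_\omega=\sqrt{2\omega/m_\chi}$. Averaging over speeds and multiplying by $\rho_\chi/m_\chi$ gives Eq.~\eqref{eq:rate}, with
\begin{equation}
 K(\omega)=\int_{-\infty}^{\infty}\du\theta\;\eta(v_\omega\cosh\theta),
 \label{eq:K}
\end{equation}
where $\eta(u)=\langle\Theta(v-u)/v\rangle$. Since $\eta$ is nonincreasing for every distribution, so is $K$. The prefactor in Eq.~\eqref{eq:rate} equals
\begin{equation}
 5.24\times10^{47}\,\frac{\bar\sigma_e}{\mathrm{cm}^2}\,
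 \frac{\mathrm{eV}^3}{m_\chi\mu_{e\chi}^2}\;\mathrm{cm^{-3}s^{-1}eV^{-1}} .
\end{equation}

Along a principal axis of sapphire, $\epsilon=\epsilon_\infty\prod_j(\omega_{Lj}^2-\omega^2)/(\omega_{Tj}^2-\omega^2)$ in the limit of narrow modes. Taking the residues of $1/\epsilon$ gives $\omega^2\loss=\sum_js_j\delta(\omega-\omega_{Lj})$, where
\begin{equation}
 s_j=\frac{\pi\omega_{Lj}}{2\epsilon_\infty}\,
 \frac{\prod_k(\omega_{Lj}^2-\omega_{Tk}^2)}{\prod_{k\ne j}(\omega_{Lj}^2-\omega_{Lk}^2)} .
\end{equation}
Infrared ellipsometry~\cite{schubert} gives $\epsilon_\infty\simeq3.07$ and the following pairs $(\omega_T,\omega_L)$ in $\mathrm{cm}^{-1}$. Perpendicular to the $c$ axis they are (385, 388), (439, 482), (569, 630) and (634, 907). Parallel to it they are (398, 511) and (582, 881).

In these two directions, the highest mode has $s=4.6\times10^{-4}$ and $4.5\times10^{-4}\eV^3$. The mode near $500\,\mathrm{cm}^{-1}$ has $s=3.0\times10^{-6}$ and $7.8\times10^{-6}\eV^3$. We keep only these two branches. We treat each as isotropic, with the higher frequency and the lower strength of the two directions:
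\begin{align}
 \omega_1&=0.1124\eV, & s_1&=4.5\times10^{-4}\eV^3,\nonumber\\
 \omega_2&=0.0633\eV, & s_2&=3.0\times10^{-6}\eV^3 .
\end{align}

For our halo and the speeds needed here,
\begin{multline}
 \eta(u)=627\bigl[\operatorname{erfc}x-2.25\times10^{-4}\\
 -1.25\times10^{-3}(2.609-x)\bigr],
\end{multline}
with $x=(u-v_{\rm E})/v_0\le2.609$, and $\eta=0$ beyond. The trapezoidal rule with steps of 0.15--0.4 in $\theta$ gives
\begin{center}
\begin{tabular}{c|cccc}
$m_\chi$ (keV)&30&35&50&100\\\hline
$K(\omega_1)$&0.004&0.21&5.9&126\\
$K(\omega_2)$&8.7&20&87&465
\end{tabular}
\end{center}
Inserting $\sum_js_jK(\omega_j)$ in Eq.~\eqref{eq:noise} yields Table~\ref{tab:scat}.

\subsection{Shot noise}

The calorimeter output is $X(t)=\sum_i\omega_i\,p(t-t_i)$ plus independent noise. Here $p$ is the pulse per unit energy, and the DM deposits $\omega_i$ arrive at Poisson times $t_i$. The fitted energy is $\int pX/\int p^2$. DM contributes $\sum_i\omega_iG(t_i)$ to it, where
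\begin{equation}
 G(s)=\frac{\int\du t\,p(t)\,p(t+|s|)}{\int\du t\,p(t)^2} .
\end{equation}
Variances of independent contributions add, and the variance of a Poisson count equals its mean. This gives Campbell's formula as a lower bound on the total variance,
\begin{equation}
 \sigma_E^2\ge V\int\du\omega\,\omega^2\frac{\du\mathcal R}{\du\omega}\int\du s\,G(s)^2 .
\end{equation}
Event-to-event fluctuations about the mean pulse only increase the variance.

The pulse model~\cite{probst} fitted in Ref.~\cite{strauss} is, for $t>0$,
\begin{equation}
 p(t)=a_1e^{-t/\tau}+a_2e^{-t/\tau_{\rm slow}}-(a_1+a_2)e^{-t/\tau_{\rm rise}} ,
\end{equation}
with $a_1,a_2\ge0$ and $\tau_{\rm rise}<\tau<\tau_{\rm slow}$. Thus $p(t)e^{t/\tau}$ is nonnegative and nondecreasing. It follows that $G(s)\ge e^{-|s|/\tau}$ and $\int G^2\ge\tau$, whatever the amplitudes. This proves Eq.~\eqref{eq:noise}. At the limit, thousands of events arrive in each time $\tau$, so the noise is Gaussian and cannot be removed by cuts on pulses.

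\subsection{Earlier limits}

QROCODILE requires $\mathcal R<8.6\times10^4\,\mathrm{cm^{-3}s^{-1}}$ above $\omega_t=0.11\eV$. We use $\loss=0.012\,\omega/\mathrm{eV}$. The momentum dependence of the Lindhard function adds about 10\% at 100~keV and less at lower masses. Exchanging the order of integration gives
\begin{multline}
 \int_{\omega_t}^\infty\du\omega\,\omega K
 =4\omega_t^2\int_0^\infty\du\theta\,\eta(v_{\omega_t}\cosh\theta)\\
 \times\sinh^2\theta\,\bigl(1+\tfrac23\sinh^2\theta\bigr).
\end{multline}
This equals $2.1\times10^{-4}$, $0.013$ and $0.72\eV^2$ at 35, 50 and 100~keV.

If $\omega_t\ge\omega_1$, monotonicity bounds the same integral by $K(\omega_1)(E_{\max}^2-\omega_1^2)/2$. The sapphire integral is at least $s_1K(\omega_1)$. The factor $K(\omega_1)$ cancels in the ratio of limits, which gives Eq.~\eqref{eq:indep}.

For the transmon, Ref.~\cite{qubit} gives $6\times10^{-25}\,\mathrm{W}/\mu\mathrm{m}^3$ at a 10~Hz trapping rate, with a quasiparticle efficiency of $1/2$. The deposited power is then below $7.5\times10^6\,\mathrm{eV\,cm^{-3}s^{-1}}$. Its Al parameters give $\loss=0.0127\,\omega/\mathrm{eV}$. The entry in Table~\ref{tab:scat} follows from $\int\du\omega\,\omega^2K=\frac{2}{45}m_\chi^3\langle v^5\rangle$, with $\langle v^5\rangle\simeq5.9\times10^{-15}$. Ref.~\cite{qubit} also shows a thin-layer enhancement that depends on the unknown wind direction, which we do not include.

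\section{Geometric enhancement of the absorption rate}
\label{app:geo}

\subsection{Field equation}

To first order in $\kappa$, charges feel the field $\bm E=\bm E_\gamma+\bm E_0$. The dark photon part $\bm E_0e^{-i\omega t}$ has $\omega=m_\chi$ and $\langle|\bm E_0|^2\rangle/2=\kappa^2\rho_\chi$. It is uniform over many optical wavelengths. The ordinary field $\bm E_\gamma$ is sourced by the current $-i\omega(\epsilon-1)\bm E$, so
\begin{equation}
 \nabla\times\nabla\times\bm E-\omega^2\epsilon\bm E=-\omega^2\bm E_0 .
 \label{eq:maxwell}
\end{equation}
In bulk, $\bm E=\bm E_0/\epsilon$, which reproduces the usual rate $\kappa^2\rho_\chi\loss$ per unit volume.

The meander spans more than 50 wavelengths, so we treat it as an infinite grating. We treat the film as a sheet, since $|\epsilon|\omega^2d^2\lesssim0.01$. The three components of $\bm E_0$ are uncorrelated, and their powers add. For the component along the wires, Eq.~\eqref{eq:maxwell} is scalar. With lengths in units of $1/\omega$, the ratio $\psi=E/E_0$ obeys
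\begin{equation}
 \nabla^2\psi+\epsilon\psi=1 .
\end{equation}

\subsection{Field on the bare substrate}

Let $z$ be the depth, with the oxide in $0<z<\ell\equiv\omega t$, and put $n_1=\sqrt{\epsilon_1}$ and $\delta=n_1\ell$. The outgoing-wave condition in vacuum is $\psi'(0)=-i(\psi_0-1)$, where $\psi_0=\psi(0)$. In the oxide, therefore,
\begin{equation}
 \psi=\frac1{\epsilon_1}+\Bigl(\psi_0-\frac1{\epsilon_1}\Bigr)\cos n_1z-i(\psi_0-1)\frac{\sin n_1z}{n_1} .
\end{equation}
In Si, $\psi=n^{-2}+a_\downarrow e^{in(z-\ell)}+a_\uparrow e^{-in(z-\ell)}$. Matching $\psi$ and $\psi'$ at $z=\ell$ gives
\begin{equation}
 M_+\psi_0-N_+=2na_\uparrow,\quad M_-\psi_0-N_-=-2na_\downarrow,
 \label{eq:match}
\end{equation}
where, with $u=1-\cos\delta$,
\begin{align}
 M_\pm&=(1\pm n)\cos\delta-i\Bigl(n_1\pm\frac n{n_1}\Bigr)\sin\delta,\\
 N_\pm&=\cos\delta\pm\frac1n\mp\frac{nu}{\epsilon_1}-i\,\frac{1\pm n}{n_1}\sin\delta .
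\end{align}
For $1\le n_1\le n$ we have $|M_\pm|\le n\pm1$. Put $b=n^2/\epsilon_1\in[1,n^2]$ and $y=u(b-1)\ge0$. Using $\sin^2\delta=u(2-u)$, one finds
\begin{equation}
 n^2|N_\pm|^2=(n\pm1)^2+y\bigl[2n(n\pm1)-u(n^2-b)\bigr].
 \label{eq:N}
\end{equation}
Since $u\le2$, the bracket is positive for the upper sign. A semi-infinite substrate has $a_\uparrow=0$, so $|\psi_0|=|N_+/M_+|\ge1/n$ at every oxide thickness.

\subsection{Current in the wires}

Let $E_0j(x)$ be the sheet current, which vanishes between the wires. It adds $-Zj$ to $\psi$ in the plane of the film, where $Z$ is the impedance operator of the surroundings. On the wires, Ohm's law reads
\begin{equation}
 (r+Z)j=\psi_0 .
 \label{eq:ohm}
\end{equation}
Let $\|j\|^2$ be the mean of $|j|^2$ over the wires. The absorbed power is $\frac12|E_0|^2A\,\Re r\,\|j\|^2$, and $\frac12\langle|E_0|^2\rangle=\kappa^2\rho_\chi/3$ for one component. Dividing by $m_\chi$ gives Eq.~\eqref{eq:abs}, with $g=\Re r\,\|j\|^2/|\psi_0|^2$.

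Taking the norm of Eq.~\eqref{eq:ohm} gives $|\psi_0|\le(|r|+\|Z\|)\|j\|$. Taking its inner product with $j$ and using passivity, $\Re\langle j,Zj\rangle\ge0$, gives $\Re r\,\|j\|\le|\psi_0|$. These are the bounds on $g$ in Eq.~\eqref{eq:bounds}, provided that $\|Z\|\le\zeta$.

To show this, consider a Fourier mode $e^{ikx}$. Let $q_0$, $q_1$ and $q_2$ be the values of $\sqrt{\epsilon-k^2}$ in vacuum, oxide and Si, each real and nonnegative or positive imaginary. Matching outgoing waves gives $Z(k)=1/(q_0+Y)$, with
\begin{equation}
 Y=\frac{q_2h-iq_1^2}{h-iq_2},\qquad h=q_1\cot q_1\ell\in\mathbb R .
\end{equation}
Let $h_1>0$ be the value of $h$ at $|k|=1$, and define $F(a,a')=aa'/(a+a')$. Then $\zeta^{-2}=F(n^2-1,h_1^2)$. Both partial derivatives of $F$ lie between 0 and 1.

For $|k|\le n$, $q_2$ is real and
\begin{equation}
 Y=\frac{q_2(h^2+q_1^2)+ih(n^2-\epsilon_1)}{h^2+q_2^2} .
\end{equation}
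Here $h^2+q_1^2=q_1^2/\sin^2q_1\ell>0$, so $\Re Y\ge0$. Also $|Y|^2\ge F(q_2^2,h^2)$. There are three cases.

(i) For $|k|\le1$, $q_0$ is real, so $|q_0+Y|^2\ge q_0^2+|Y|^2\ge F(q_2^2,h^2+q_0^2)$. The ratio $q_1/\sin q_1\ell$ increases with $q_1$ for $q_1\ell<\pi$, so $h^2+q_0^2\ge h_1^2$. Also $q_2^2\ge n^2-1$.

(ii) For $1\le|k|\le n$, we have $h\ge h_1>0$, because $h$ decreases with $q_1^2$. Thus $\Im Y\ge0$, and $|q_0+Y|^2\ge|q_0|^2+|Y|^2\ge F(q_2^2+|q_0|^2,h^2)$. Here $q_2^2+|q_0|^2=n^2-1$.

(iii) For $|k|>n$, both $q_0$ and $Y$ are positive imaginary, so $|q_0+Y|^2\ge|q_0|^2>n^2-1$.

In each case $|q_0+Y|^2\ge\zeta^{-2}$, which completes the proof of Eq.~\eqref{eq:bounds}.

\subsection{Echoes from the surroundings}

Now add distant planar structures above and below the device. Collect the flux-normalized amplitudes of the propagating orders in vectors $\bm a_{\rm in}$ and $\bm a_{\rm out}$. By linearity,
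\begin{equation}
 \bm a_{\rm out}=\bm c+S\bm a_{\rm in},\qquad
 \bm a_{\rm in}=P\bm c'+PS'P\bm a_{\rm out} .
\end{equation}
The vectors $\bm c$ and $\bm c'$ are the DM-induced emission of the device and of the surroundings. The scattering matrices obey $\|S\|,\|S'\|\le1$ by passivity. The diagonal matrix $P$ contains the one-way propagation phases, which we take to be uniformly distributed. The current is $j=j_0+T\bm a_{\rm in}$ for a fixed linear map $T$, where $j_0$ solves Eq.~\eqref{eq:ohm}.

Replace $P$ by $\lambda P$. Then $j(\lambda)$ is rational in $\lambda$, has no poles for $|\lambda|<1$, and equals $j_0$ at $\lambda=0$. The logarithm of its norm is subharmonic, so
\begin{equation}
 \int_0^{2\pi}\frac{\du\varphi}{2\pi}\,\ln\|j(e^{i\varphi})\|^2\ge\ln\|j_0\|^2 .
\end{equation}
The geometric mean of the rate is thus at least that of the isolated device. Averaging the rate over DM velocities preserves this inequality, because the logarithm is concave.

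Finally we bound the depth of a fringe, to leading order in $1/r$. Suppose the echoes come from the back of the chip and its holder, at depth $H$. Then $a_\uparrow=\xi a_\downarrow+\xi' e^{im_\chi v_zH}$, with $|\xi|\le1$ and $\xi'$ arbitrary. The last factor is the phase of the DM wave at that depth. Equation~\eqref{eq:match} gives $\psi_0=B+B'e^{im_\chi v_zH}$, with $B'\propto\xi'$ and
\begin{equation}
 B=\frac{N_++\xi N_-}{M_++\xi M_-} .
\end{equation}
From Eq.~\eqref{eq:N}, $n^2(|N_+|^2-|N_-|^2)=4n(1+y)$ and $n|N_\pm|\le n\pm1+ny$. Hence $|N_+|-|N_-|\ge2/n$. Since $|M_+|+|M_-|\le2n$, we obtain $|B|\ge1/n^2$.

Minimizing the velocity average of $|\psi_0|^2$ over $B'$ gives $|B|^2(1-|\langle e^{im_\chi v_zH}\rangle|^2)$. For a Maxwellian halo, neglecting the small truncation,
\begin{equation}
 \langle|\psi_0|^2\rangle\ge\frac{1-e^{-m_\chi^2v_0^2H^2/2}}{n^4} .
 \label{eq:floor}
\end{equation}
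Using this in place of $1/n^2$, with $H=0.5$~mm, gives the last column of Table~\ref{tab:abs}.

\end{document}
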